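# Guarded Logics Meet Ramsey Theory: Second-Order Witnesses and Guards of Any Arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce *frontier-guarded second-order logic* (FGSO). It allows existential first- and second-order quantifiers and fixpoints of any arity, nested at will. Universal quantifiers are first-order, and their variables need a guard only where they are used positively. We prove that satisfiability and finite satisfiability are both decidable for FGSO. This yields a new decidable fragment of first-order logic, which extends the guarded fragment with a stack of unguarded variables. It also admits recursively defined guards of arbitrary arity, under a condition on the order of arguments that cannot be dropped. The finite case rests on the Graham–Rothschild theorem.

## 1 Introduction

The *guarded fragment* (GF) of Andréka, van Benthem and Németi (1998) carries modal and description logics over to relations of arbitrary arity. Its decidability survives the addition of fixpoints (Grädel and Walukiewicz 1999) and the passage to guarded negation (Bárány, ten Cate and Segoufin 2015). Finite satisfiability is decidable for these extensions too, building on Bojańczyk (2002) and Bárány and Bojańczyk (2012).

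These logics cannot keep hold of one element while walking arbitrarily far away from it. Two lines of work add this ability. Benedikt, Bourhis and Vanden Boom (2016) allow unguarded parameters in fixpoints, obtaining GNFP-UP. Bednarczyk and Kieroński (2025) allow programs of PDL with intersection and converse (ICPDL) as binary guards, obtaining RGF. Both works concern unrestricted models.

The RGF paper proposes two further directions. One is to admit guards of higher arity, defined for instance by linear Datalog or non-binary transitive closure. The other is finite satisfiability, which Bednarczyk and Swoboda (2026) list as open already for PDL with loops.

**Our contributions.** We treat both directions within one logic, FGSO (Definition 3.1).

**Theorem 1.1.** *Satisfiability and finite satisfiability are decidable for FGSO.* ◀

We derive decidability of both problems in three further settings:

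- the *prefix-guarded fragment* of first-order logic, which extends GF with any number of unguarded variables (Theorem 5.2);
- GF with Datalog-defined guards of any arity, provided that the unguarded variables open each atom in a fixed order (Corollary 5.3);
- RGF with Datalog-defined binary guards, over guard structures constrained by any FGSO sentence (Theorem 5.4).

Without the order condition, one ternary guard causes undecidability (Theorem 6.1). The procedures are non-elementary, as they must be for FGSO (Theorem 6.2).

**Our motivations.** We discuss them through three questions.

☞ *Why second-order quantifiers?* In outermost position they do not affect satisfiability. Below ∀x, however, ∃X stands for a relation X(x,·) whose first argument escapes all guards. Fixpoint parameters and negated conjunctive queries are special cases of this. In FGSO the relation X(x,·) may also be required to contain witnesses and to satisfy fixpoint conditions, separately for each x.

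☞ *Which logics are covered?* FGSO contains guarded fixpoint logic, GMSNP and GNFP-UP. Through the last it contains ICPDL and guarded negation transitive closure logic (Figueira, Figueira and Nakamura 2026). Decidability of finite satisfiability for GNFP-UP, ICPDL and PDL with loops is thus a special case of Theorem 1.1.

☞ *Which ideas are borrowed?* Replacing variables by sets is the "flag and check" idea of Rudolph and Krötzsch (2013). Our normal form resembles products with S5 (Gabbay et al. 2003). Ramsey theory has been used to restrict a search to invariant solutions by Bodirsky, Pinsker and Tsankov (2013), Klin et al. (2015), and Barsukov, Pinsker and Rydval (2025). Lemma 4.6 extends the Ramsey property of ordered Boolean algebras (Kechris, Pestov and Todorcevic 2005). The step we add is to apply such a search to the *certificate that no finite model exists*.

## 2 Technical Background

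**Models.** Signatures are finite and relational, and may contain nullary symbols. Equality is available and structures are nonempty. We write Sat(L) and FSat(L) for satisfiability and finite satisfiability, and [m] for {0,…,m−1}. The variables of an atom α form the set var(α).

**Guarded negation.** GNFP-UP is built from atoms by ∧, ∨, ∃ and two further constructs.

- Negation α∧¬φ requires that var(α) include the free variables of φ.
- A least fixpoint [lfp Y ȳ. g(ȳ)∧φ](x̄) requires that Y occur positively and never as a guard. Here g is a disjunction of formulae ∃ū(α(ū) ∧ ȳ=ū′), where ū′ is a tuple of variables from ū. The other free variables of φ are *parameters*. They count as free variables of every Y-atom.

A *query* is a negation-free GNFP-UP formula. Queries are preserved by homomorphisms. They express ICPDL programs with atomic tests, transitive closures on guarded tuples, and the nested guarded Datalog queries of Bourhis, Krötzsch and Rudolph (2015).

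**Quoted results.** A surjection s:[N]→[m] is *rigid* if min s⁻¹(i) increases with i.

**Theorem 2.1** (Grädel 1999). *GF is decidable and has the finite model property.* ◀

**Theorem 2.2** (Courcelle 1989). *Given w and a sentence of guarded second-order logic, one can decide whether the sentence has a countable model of treewidth at most w.* ◀

In this logic, second-order quantifiers range over relations made of guarded tuples.

**Theorem 2.3** (Graham and Rothschild 1971). *For all m and r there is N with the following property. For every r-colouring of the rigid surjections [N]→[l], l≤m, there is a rigid surjection s:[N]→[m] such that the colour of t∘s, for rigid t:[m]→[l], depends only on l.* ◀

The usual statement fixes l. Applying it once for each l gives this form.

## 3 Frontier-Guarded Second-Order Logic

**Definition 3.1** (FGSO). Atoms may use signature symbols, relation variables and equality. Formulae φ and their *frontiers* fr(φ) are defined together.

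| Formula | Condition | Frontier |
|---|---|---|
| atom α | | var(α) |
| ⊥ | | ∅ |
| φ∧ψ, φ∨ψ | | fr(φ) ∪ fr(ψ) |
| α→φ | fr(φ) ⊆ var(α) | ∅ |
| ∃x φ | | fr(φ) ∖ {x} |
| ∀x φ | x ∉ fr(φ) | fr(φ) |
| ∃X φ | | fr(φ) |
| [μY ȳ. φ](x̄) | fr(φ) ⊆ ȳ, and Y is never a premise of → | x̄ |

The quantifier ∃X ranges over all relations of its arity, and μ denotes the least fixpoint. ◀

We write ¬α for α→⊥ and assume that bound variables are renamed apart. A greatest fixpoint is written ∃Y(Y(x̄) ∧ ∀ȳ(Y(ȳ)→φ)).

For example, the following sentence says that E is acyclic:

∀x ∃X ( ¬X(x) ∧ ∀y(E(x,y)→X(y)) ∧ ∀uv(E(u,v)→¬X(u)∨X(v)) ).

Together with ∀x(x=x→∃y E(x,y)), it has only infinite models. The next sentence says that every vertex lies in a kernel of the digraph, so each K must supply its own witnesses:

∀x( x=x → ∃K( K(x) ∧ ∀uv(E(u,v)→¬K(u)∨¬K(v)) ∧ ∀u(u=u → K(u) ∨ ∃v(E(u,v)∧K(v))) ) ).

**Lemma 3.2.** *From a GNFP-UP formula φ one can compute FGSO formulae φ⁺ ≡ φ and φ⁻ ≡ ¬φ, with fr(φ⁻)=∅.* ◀

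*Proof.* Push negations inwards, using (α∧¬ψ)⁺ = α∧ψ⁻, (α∧¬ψ)⁻ = α→ψ⁺ and (∃xψ)⁻ = ∀xψ⁻. In a positively occurring fixpoint, turn the parameters into extra arguments. The convention on parameters ensures that all guards remain valid.

A negated fixpoint [lfp Y ȳ. g∧ψ](x̄) says that some pre-fixpoint omits x̄. It becomes

∃Y( ¬Y(x̄) ∧ ⋀ ∀ū(α(ū) → Y(ū′) ∨ ψ⁻[ū′/ȳ]) ),

with one conjunct for each disjunct of g. The frontier conditions follow by induction. ∎

☞ *Why is there no ∀X?* The sentence ∀X∀x(∀y(E(x,y)→X(y)) ∨ ∀y(E(x,y)→¬X(y))) makes E functional. GF with functional relations is undecidable (Grädel 1999).

☞ *Why must the frontier be guarded?* Otherwise transitivity is expressible, and the same paper gives undecidability.

## 4 Solving the Satisfiability Problems

We first pass to a normal form called a tower. Unrestricted satisfiability then follows by unravelling. For finite satisfiability, we place all finite tower models inside one Ramsey space and decide whether that space contains any.

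### 4.1 The Normal Form

**Definition 4.1.** A *tower* of height k≥1 consists of disjoint signatures σ₀,…,σ_k and finitely many items of four kinds:

- *universal rules* ∀x̄(α→θ), where x̄=var(α) and θ(x̄) is quantifier-free;
- *existential rules* ∀x̄(C(x̄)→∃y C′(x̄,y));
- *demands* (D,M), with D∈σ_{ℓ−1} and M∈σ_ℓ of equal arity;
- *precedences* (Y,M), with Y,M∈σ_ℓ of equal arity and ℓ≥1.

A *model* consists of a domain A, a nonempty well-ordered set I, and a structure on A for each ω∈I^k, called a *world*. It must satisfy the following.

- **(M1)** The σ_ℓ-facts of a world depend only on the first ℓ entries of ω. We may thus speak of σ_ℓ-facts *at* p∈I^ℓ.
- **(M2)** Every world satisfies the universal rules.
- **(M3)** For each demand, D(ā) at p implies M(ā) at pn for some n∈I.
- **(M4)** For each precedence, Y(ā) at pn implies M(ā) at pn′ for some n′<n.
- **(M5)** Every world satisfies the existential rules.

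The model is *finite* if A and I are. ◀

**Lemma 4.2.** *From an FGSO sentence φ one can compute a tower, with the symbols of φ in σ₀, such that a structure 𝔄 satisfies φ iff it expands to a model of the tower. If 𝔄 is finite, then I can be taken finite.* ◀

*Proof.* **Step I: Flags.** For each variable x take a unary relation variable Z_x. Define a translation * that fixes atoms and ⊥, commutes with ∧, ∨ and ∃X, and otherwise acts as follows:

- (α→ψ)* = ∀x̄(α → ⋁_{x∈x̄} ¬Z_x(x) ∨ ψ*), where x̄=var(α);
- (∃xψ)* = ∃x∃Z_x(Z_x(x) ∧ ψ*);
- (∀xψ)* = ∃W(W(ȳ) ∧ ∀x(x=x → ∃Z_x(Z_x(x) ∧ ∀ȳ(W(ȳ)→ψ*)))), where ȳ=fr(ψ);
- ([μYȳ.ψ](x̄))* = [μYȳ. ∃Z_ȳ(⋀_{y∈ȳ} Z_y(y) ∧ ψ*)](x̄).

The free first-order variables of ψ* are exactly fr(ψ). Induction gives two facts.

(a) If x∈Z_x for every free variable x of ψ, then ψ* implies ψ. Here one instantiates the rebound variables x̄ and ȳ with their current values.

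(b) If Z_x={x} for every free variable x of ψ, then ψ implies ψ*. Here one chooses singletons for W and for each new Z_x.

For fixpoints, apply (a) or (b) to the body under every value of Y and use monotonicity. Hence φ*≡φ. In φ*, every universal block ∀x̄(α→χ) binds exactly var(α) and has no free first-order variables. Every fixpoint body has exactly its arguments free.

**Step II: Levels.** The *level* of a subformula χ of φ* is the number of binders ∃X and μY above it. A relation variable bound at level ℓ becomes a symbol of σ_{ℓ+1}. For χ of level ℓ, put a symbol C_χ into σ_ℓ, applied to the free variables of χ. If χ is a fixpoint, also put a symbol L_χ into σ_ℓ. The tower has the rule ∀x(x=x→C_{φ*}) and the following items.

| χ | Items |
|---|---|
| literal or ⊥ | C_χ→χ |
| χ₁∧χ₂ | C_χ→C_{χ₁}∧C_{χ₂} |
| χ₁∨χ₂ | C_χ→C_{χ₁}∨C_{χ₂} |
| ∀x̄(α→χ₁) | α→(C_χ→C_{χ₁}) |
| ∃y χ₁ | C_χ→∃y C_{χ₁} |
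| ∃X χ₁ | demand (C_χ,C_{χ₁}) |
| [μYȳ.χ₁](x̄) | C_χ→L_χ(x̄), demand (L_χ,C_{χ₁}), precedence (Y,C_{χ₁}) |

In any model of the tower, C_χ implies χ in every world. We prove this by induction on χ, and only the last two rows need comment. For ∃X, the demand leads to a world with the same outer relations in which χ₁ holds, and its X is a witness.

For μY, fix a prefix p. We show by induction on n that C_{χ₁} at pn lies in the least fixpoint. By (M4) and the hypothesis, Y at pn lies in that fixpoint. By monotonicity, so does every tuple satisfying χ₁ at pn. The demand then places L_χ in the fixpoint too.

Conversely, let 𝔄⊨φ. Take for I an ordinal exceeding the number of relations on A of the relevant arities, finite if A is. Define the worlds level by level. At pn, interpret each ∃-bound variable as the n-th relation in a fixed enumeration, with repetitions, of all relations of its arity. Interpret each μ-bound variable as the n-th stage of its fixpoint, computed at p. Let C_χ be the set of tuples satisfying χ, and let L_χ be the fixpoint itself. Then (M1)–(M5) hold. ∎

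### 4.2 The Unrestricted Case

A *w-cover* of 𝔄 is a structure 𝔅 with a map π:B→A and a family of *bags* whose union is B, such that:

1. π is injective on every bag;
2. each relation of 𝔅 is the *lift* of its counterpart, that is, it consists of the tuples that lie in a bag and are mapped into that counterpart;
3. for every set of fewer than w elements of a bag and every a∈A, some bag contains this set and a preimage of a.

**Lemma 4.3.** *If 𝔄 satisfies an FGSO sentence φ with at most w first-order variables, then so does every w-cover 𝔅. This remains true when ∃X and μ are restricted in 𝔅 to tuples lying in bags.* ◀

*Proof.* Interpret relation variables in 𝔅 by lifts. We show by induction that 𝔄⊨χ[π∘s] implies 𝔅⊨χ[s] whenever s maps fr(χ) into a bag.

Atoms use conditions 1 and 2. For α→ψ, suppose that α holds in 𝔅. Then it holds in 𝔄 and its variables lie in a bag, so the hypothesis applies to ψ. The case ∀x uses x∉fr(ψ), the case ∃x uses condition 3, and for ∃X we lift the witness. For μ, the hypothesis for the body shows that the lift of each stage in 𝔄 is contained in the corresponding stage in 𝔅. ∎

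**Theorem 4.4.** *Sat(FGSO) is decidable.* ◀

*Proof.* A satisfiable φ has a countable model 𝔄. Indeed, (M1)–(M5) are first-order conditions on a two-sorted structure with sorts A and I, and a countable elementary substructure inherits the well-order.

Unravel 𝔄 in the usual way. The nodes are finite sequences of subsets of A of size at most w. The bag at a node is a copy of its last set, and neighbouring bags share the copies of common elements. With lifted relations this is a countable w-cover of treewidth below w.

Let G be a fresh w-ary symbol, and let φ^G be φ with ∃X and μ restricted to tuples covered by G. Then φ^G is expressible in guarded second-order logic, and it implies φ by monotonicity. By Lemma 4.3 it holds in the unravelling, with G listing the tuples that lie in bags. So φ is satisfiable iff φ^G has a countable model of treewidth at most w. Theorem 2.2 decides this. ∎

### 4.3 Ramsey Spaces

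**Definition 4.5.** A *space* is a set U with a map tp that assigns a *type* to each tuple. There are finitely many types of each length. The type of ū determines the equalities among its entries and the type of every tuple formed from them.

A relation is *invariant* if membership depends only on the type. A map is *faithful* if it preserves the types of all tuples.

The space is *effective* if tp is computable and one can compute, from n, a finite set realising all types of length n.

It is *Ramsey* if for all finite F⊆U and all n,r there is a finite F′⊆U with the following property. Every colouring κ:(F′)ⁿ→[r] admits a faithful e:F→F′ such that κ(eū) depends only on tp(ū). ◀

A finite set with tp(ū)=ū is an effective Ramsey space. In a *product* U×V, the type of a tuple is the pair of types of its projections.

The *power* U° consists of the periodic sequences ℕ→U. The type of a tuple ū of sequences is the list tp(ū(0)), tp(ū(1)),… with only the first occurrence of each type retained.

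**Lemma 4.6.** *Products and powers of effective Ramsey spaces are effective Ramsey spaces.* ◀

*Proof.* Both are clearly spaces. They are effective because every pair of types is realised, and so is every nonempty repetition-free list of types.

*Products.* It suffices to treat F=F₁×F₂. Let h be the number of types of length n in V. Choose F₁′ for F₁ with r^h colours, and then F₂′ for F₂ with r^{|F₁′|ⁿ} colours.

Given κ, colour each v̄ over F₂′ by the function κ(·,v̄). This gives e₂ with κ(ū,e₂v̄)=κ′(ū,tp v̄) for some κ′. Now colour each ū over F₁′ by κ′(ū,·) to obtain e₁. The map e₁×e₂ is as required.

*Powers.* Let F⊆U° be finite, with common period m, and let F₀ be the set of its entries. Let T be the set of types of length n realised in F₀, and let h be the number of repetition-free lists over T. Take N from Theorem 2.3 for m and r^h colours. The product U^N is Ramsey, so choose F′⊆U^N for F₀^N, n and r. We regard F′ as a set of sequences of period N.

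Given κ, there are a faithful g:F₀^N→F′ and a function κ′ on T^N with

κ(g v̄) = κ′(tp v̄(0),…,tp v̄(N−1)).

Colour a rigid surjection f:[N]→[l] by the function that sends each repetition-free list (τ₀,…,τ_{l−1}) over T to κ′(τ_{f(0)},…,τ_{f(N−1)}). Let s:[N]→[m] be given by Theorem 2.3, and put e(u)=g(u∘s).

The map e is faithful, because g preserves the type at each index and s preserves the order of first occurrences. Let ū∈Fⁿ have type (τ₀,…,τ_{l−1}). Then tp ū(i)=τ_{t(i)} for a rigid surjection t:[m]→[l]. So κ(eū) is the value of the colour of t∘s at this list. That colour depends only on l, and hence κ(eū) depends only on tp(ū). ∎

A *test* over U is a sentence built by ∧, ∨, ∀x and ∃X from decidable invariant relations and from possibly negated X-atoms. We evaluate tests in finite nonempty subsets of U. They are preserved under taking subsets.

**Lemma 4.7.** *For an effective Ramsey space U, it is decidable whether a given test holds in all finite nonempty subsets of U.* ◀

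*Proof.* Pull the second-order quantifiers to the front, adding arguments when they pass a ∀. The test becomes ∃X̄∀x₁…x_n θ, where θ is quantifier-free and all arities are at most n. Compute a finite F realising all types of length n. We claim that the test holds in all finite nonempty sets iff it holds in F with relations X̄ that depend only on types. The latter can be checked by enumeration.

Such relations extend to invariant relations on U. The truth of θ then depends only on the type of (x₁,…,x_n), so θ holds throughout U.

Conversely, take F′ for F, n and 2^{|X̄|} colours, and let X̄ witness the test in F′. Colour each n-tuple by the truth values of the relations X̄ on its initial segments. Pull X̄ back along the resulting faithful map e. The pulled-back relations satisfy θ throughout F. They depend only on types, as one sees by padding shorter tuples with repeated entries. ∎

### 4.4 The Finite Case

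Fix a tower of height k. Let w≥1 bound its arities and the number of variables in each rule.

**Step I: The space.** Let σ consist of all symbols of the tower, with nullary ones made unary, and a fresh unary symbol B. Let K be the finite space of all sets of pairs (R,i), where R∈σ and i is an argument position of R. On U₀=K° define the invariant relations

R(x₁,…,x_r) ⇔ there is n such that (R,i)∈x_i(n) for all i.

Every finite σ-structure in which B holds everywhere embeds into U₀ as an induced substructure. To see this, use one index n for each fact R(a₁,…,a_r), and at that index give the element a the value {(R,i) : a_i=a}. The facts B(a) make the map injective.

Let U be obtained from U₀ by taking the power k times. It is an effective Ramsey space by Lemma 4.6. Its elements are the arrays ℕ^k→U₀ that are periodic in every index.

Fix c∈U. We say that R(x̄) *holds at* ω∈ℕ^k if R(x̄(ω)) holds in U₀. A nullary symbol P holds at ω if P(c(ω)) does. Equality means equality of arrays.

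**Step II: Tiles.** A tuple t∈U^w is a *c-tile* if the worlds just defined, restricted to the entries of t, satisfy (M1)–(M4) with I=ℕ.

This is a decidable invariant property of (c,t). The type of (c,t) is an ordered tree of depth k. Each prefix in ℕ^ℓ determines a node at depth ℓ, and every node arises in this way. Children are listed by first occurrence, and the leaves record the facts. Conditions (M1)–(M3) are insensitive to repetitions, and (M4) needs checking only at first occurrences.

A *request* of a tile t consists of an existential rule C→∃yC′, a tuple x̄ of entries of t, and an ω at which C(x̄) holds. A tile *meets* this request if it contains x̄ and some y such that C′(x̄,y) holds at ω. A finite nonempty set S of c-tiles is *closed* if every request of a tile in S is met by a tile in S.

**Lemma 4.8.** *The tower has a finite model iff, for some c, there is a closed set of c-tiles.* ◀

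*Proof.* Take a finite model with I=[m]. Make nullary symbols into unary ones that are constant on A, and let B hold everywhere. Embed the world ω into U₀ by a map e_ω. Represent a∈A by the array ω↦e_{ω mod m}(a), and let c be any one of these arrays.

Conditions (M1)–(M4) pass to induced substructures and survive periodic repetition. So all w-tuples of these arrays are c-tiles, and by (M5) they form a closed set.

Conversely, let S be closed. Let A be the set of its entries, and let I=[m] for a common period m of A and c. Put R(x̄) into the world ω iff x̄ lies within a tile of S and R(x̄) holds at ω.

Each of (M1), (M3) and (M4) concerns one fact at a time, and that fact lies within a tile. For (M2), a tuple satisfying the guard α lies within a tile. All atoms of θ then lie within the same tile and are evaluated as they are there. Finally, (M5) is closedness. ∎

**Step III: Excluding closed sets by a test.** We adapt Pratt's (1979) type elimination. A finite F⊆U supports no closed set of c-tiles iff there is a strict partial order ≺ on F^w such that every c-tile t over F is *blocked*. This means that some request of t is met by no c-tile t′ over F with t′⊀t.

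Indeed, a ≺-minimal member of a closed set is not blocked. If there is no closed set, delete tiles with unmet requests one at a time and order them by the time of deletion.

The remaining obstacle is that a request mentions a coordinate ω, which is not an element of U. We describe ω by an ultrafilter. For b∈U let ⟦b⟧ be the set of coordinates at which B(b) holds. Call F *full* if its members have a common period m and every set of coordinates with period m equals ⟦b⟧ for some b∈F. Every finite subset of U extends to a full one.

Let F be full and c∈F. Then t is blocked iff, for some existential rule and some x̄ from t, there is a set 𝒰⊆F satisfying the following.

1. For all b₁,b₂,b₃∈𝒰, the sets ⟦b₁⟧, ⟦b₂⟧, ⟦b₃⟧ have a common point.
2. Whenever ⟦b⟧ and ⟦b′⟧ are complementary, b∈𝒰 or b′∈𝒰.
3. For every b∈𝒰, the fact C(x̄) holds at some ω∈⟦b⟧.
4. For every b∈𝒰 and every c-tile t′⊀t containing x̄, there is ω∈⟦b⟧ at which no entry y of t′ satisfies C′(x̄,y).

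Given an unmet request at ω, take 𝒰={b : ω∈⟦b⟧}. Conversely, view the sets ⟦b⟧ as subsets of [m]^k and choose a minimal one, Q, with b∈𝒰. It exists by condition 2 and is nonempty by condition 1.

Suppose Q splits into two nonempty parts. By minimality and condition 2, the complements of both parts come from members of 𝒰. Together with Q they violate condition 1. So Q={ω}, and conditions 3 and 4 give an unmet request at ω.

**Step IV: The decision.** Conditions 1–4 quantify universally over elements. Their statements about coordinates are decidable invariant relations. Hence the following sentence is a test:

Φ := ∀c ∃≺ ( ≺ is a strict partial order ∧ every c-tile t admits a rule, a tuple x̄ from t, and a set 𝒰 satisfying 1–4 ).

The choice of the rule and of x̄ is a finite disjunction.

Tests are preserved under subsets, so Φ holds in all finite nonempty sets iff it holds in all full ones. By Step III this happens iff there is no closed set. By Lemma 4.8 this means that the tower has no finite model. Lemma 4.7 decides the condition, and with Lemma 4.2 we obtain:

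**Theorem 4.9.** *FSat(FGSO) is decidable.* ◀

This completes the proof of Theorem 1.1.

### 4.5 Adding Data Values

Let 𝔇 be a τ-structure on an effective Ramsey space, with decidable invariant relations of positive arity. By Ramsey's theorem, (ℚ,<) is an example.

**Corollary 4.10.** *It is decidable whether an FGSO sentence has a finite model whose τ-reduct maps homomorphically to 𝔇.* ◀

*Proof.* Replace U₀ by its product with 𝔇. Require of a tile that, at every coordinate, its τ-facts hold of the 𝔇-components. In the first half of Lemma 4.8, use the given homomorphism at all coordinates. In the second half, read one off at any fixed coordinate, which works because τ⊆σ₀. ∎

## 5 Guards of Arbitrary Arity

### 5.1 The Many-Variable Case

We now return to first-order logic. Reserve variables z₁,z₂,…, called *stack variables*, and call all others *ordinary*. Give each relation symbol a *level*.

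**Definition 5.1.** The formulae *of depth k* are:

- atoms T(z₁,…,z_ℓ,ȳ), where ℓ≤k is the level of T and ȳ is ordinary;
- equalities between ordinary variables;
- Boolean combinations of formulae of depth k;
- ∃x̄(α∧φ), where x̄ is ordinary, α and φ have depth k, and the atom α contains x̄ and all free ordinary variables of φ;
- ∃z_{k+1}φ, where φ has depth k+1.

The *prefix-guarded fragment* PGF consists of the sentences of depth 0. ◀

Without stack variables this is GF. Without ordinary variables it is the ordered fragment of Herzig (1990). PGF is closed under negation. It lacks the finite model property, as the following sentence shows:

∀x∃y E(x,y) ∧ ∀z₁∀xy(E(x,y)→(T(z₁,x)→T(z₁,y))) ∧ ∀x∃z₁(¬T(z₁,x) ∧ ∀y(E(x,y)→T(z₁,y))).

**Theorem 5.2.** *Sat(PGF) and FSat(PGF) are decidable.* ◀

*Proof.* Put φ in negation normal form, and let k be the largest depth or level occurring in it. Place the symbols of level ℓ in σ_ℓ, dropping their stack arguments. For each subformula χ of depth ℓ, add to σ_ℓ a symbol C_χ on its free ordinary variables.

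Use the rules of Lemma 4.2 for literals, connectives and guarded universal quantifiers. For χ=∃x̄(α∧χ₁), use C_χ→∃x̄(α∧C_{χ₁}). For χ=∀z_{ℓ+1}χ₁, use C_χ→C_{χ₁}. For χ=∃z_{ℓ+1}χ₁, use the demand (C_χ,C_{χ₁}).

Let ρ be the conjunction of C_φ and all the rules. The same induction as before shows that φ is (finitely) satisfiable iff there is a (finite) family of worlds that satisfies ρ, (M1) and (M3), and whose index set I is the domain A.

The requirement I=A can be dropped. Given any I, replace A by I×A and each world by |I| disjoint copies of itself. Let the element (n,a) act as the index n. Both ρ and the demands are preserved.

Finally, put Ψ_k=ρ and

Ψ_ℓ = ∃σ_{ℓ+1}Ψ_{ℓ+1} ∧ ⋀_{(D,M)} ∀x̄(D(x̄)→∃σ_{ℓ+1}(M(x̄)∧Ψ_{ℓ+1})),

where (D,M) ranges over the demands with D∈σ_ℓ. A (finite) family of worlds exists iff the FGSO sentence Ψ₀ is (finitely) satisfiable. ∎

Recursive guards may connect the stack variables with the ordinary ones.

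**Corollary 5.3.** *Satisfiability and finite satisfiability are decidable for conjunctions of sentences*

∀z₁…z_k ∀x̄ ( γ(z₁,…,z_k,x̄) ∧ α → ψ ).

*Here γ is any query over symbols of level 0, α is an atom of depth k containing x̄, and ψ is a formula of depth k that quantifies no stack variable and has its free ordinary variables in x̄. Queries over symbols of level 0, applied to ordinary variables, may also guard the positively occurring existential quantifiers of ψ.* ◀

*Proof.* Choosing a relation T(z₁,…,z_ℓ,·) amounts to choosing T after ∀z_ℓ. After dropping stack arguments, the conjunction is therefore equisatisfiable, also in the finite, with

∀z₁∃σ₁…∀z_k∃σ_k ⋀ ∀x̄(γ⁻ ∨ (α→ψ)).

Put ψ in negation normal form and replace each query q in it by q⁺. The result is in FGSO, because fr(γ⁻)=∅ by Lemma 3.2. ∎

### 5.2 The Binary Case

Under a binary guard no order on the arguments is needed, provided that the signature is split as in RGF. Let the signature be the disjoint union of Σ_FO and Σ_R, with arbitrary positive arities in both. Let Σ₁ consist of Σ_R and the unary symbols of Σ_FO.

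A *binary guard* π(x,y) is a query over Σ₁, conjoined with the query that x and y are connected by Σ_R-facts. Below, θ and θ′ are quantifier-free and equality-free formulae over Σ_FO. We consider conjunctions of:

- **(i)** equality-free GF sentences over Σ_FO of the forms ∀xθ, ∀x̄(α→θ) and ∀x̄(α→∃ȳ(α′∧θ));
- **(ii)** sentences ∀x(θ(x)→∃y(π(x,y)∧θ′(x,y))) and ∀xy(π(x,y)→θ(x,y));
- **(iii)** any FGSO sentence over Σ₁.

The normal form of Bednarczyk and Kieroński (2025) reduces RGF to conjunctions of (i) and (ii), preserving both kinds of satisfiability.

**Theorem 5.4.** *Satisfiability and finite satisfiability are decidable for such conjunctions, and hence for RGF.* ◀

*Proof.* We follow the tables and the fusion of that paper, which build on Kieroński and Rudolph (2021). Here 1-types and 2-types are equality-free atomic types over Σ_FO.

Guess a nonempty set 𝓑 of 2-types that is closed under swapping the variables. The 1-types at the two ends of its members are called *ends*. For each end u, require that 𝓑 contain the type β_u of a pair (a,a) with a of type u.

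Let φ₁ be a GF sentence saying that (i) holds, that all of 𝓑 is realised, and that every 1-type realised is an end. It uses a fresh binary guard for the realised pairs.

Let φ₂ use Σ₁ and fresh binary symbols B_β for β∈𝓑. Call x a *u-element* if B_{β_u}(x,x) holds. The sentence φ₂ is the conjunction of (iii) and the following statements.

1. Every element is a u-element for some end u and satisfies the unary symbols as u prescribes. Every end occurs.
2. The relations B_β are disjoint and respect swapping and ends.
3. For each existential conjunct of (ii), every u-element with u⊨θ has a π-successor joined to it by some B_β with β⊨θ′.
4. For each universal conjunct of (ii), no pair satisfies both π and some B_β with β⊭θ.
5. For every pair, some β∈𝓑 has the right ends and satisfies the conclusions of all universal conjuncts of (ii) whose guards hold of the pair, in either direction.

Statement 5 forbids finitely many combinations of ends and guards. So statements 4 and 5 are negated queries, and φ₂ is in FGSO by Lemma 3.2.

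A (finite) model of the input gives (finite) models of φ₁ and φ₂, with 𝓑 the set of realised 2-types. We prove the converse, after which Theorems 1.1 and 2.1 apply.

Let 𝔐⊨φ₂ and 𝔑⊨φ₁. Give each pair in 𝔐 the type named by B_β if there is one, and otherwise a type provided by statement 5. Then 𝔐 satisfies (ii). Doubling the elements of 𝔑, we may assume that each β∈𝓑 is realised there by two distinct elements.

Start from a copy of 𝔑 and alternate two operations forever. To each element not yet in a copy of 𝔐, attach a fresh copy of 𝔐 at an element of the same 1-type. To each pair of distinct elements in such a copy, attach a fresh copy of 𝔑 along a pair of the same 2-type.

In the limit, every Σ_FO-guarded tuple lies in a Σ_FO-induced copy of 𝔑, so (i) holds. The Σ₁-reduct is a disjoint union of copies of 𝔐, so (iii) holds by Lemma 4.3. Guards never hold across copies. Within a copy they hold exactly as in 𝔐, since inclusion and projection are homomorphisms. Hence (ii) holds.

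Now suppose M={1,…,n} is finite. Consider the GF sentence asserting (i) and that every element occurs in a tuple of a fresh n-ary relation whose pairs have the 2-types of 𝔐. The limit structure expands to a model of it. By Theorem 2.1 it has a finite model 𝔑′. Let 𝒞 be the set of those n-tuples in 𝔑′.

On 𝒞×M, interpret Σ_R by disjoint copies of 𝔐, and pull Σ_FO back along the surjection (t,i)↦t_i. The sentences (i) survive because they are equality-free. Each copy has the 2-types of 𝔐, so (ii) and (iii) hold as before. ∎

## 6 Undecidability and Complexity

The order condition in Section 5.1 is necessary. Let γ(z,x,y) say that R(x,y) holds and that z is connected to x by R-edges, followed in either direction. This is a linear Datalog query.

**Theorem 6.1.** *Satisfiability and finite satisfiability are undecidable for equality-free GF with the additional guard γ, even if R occurs only in guards. The same holds for PGF if atoms T(x,z₁) are allowed alongside T(z₁,x).* ◀

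*Proof.* Given a domino system, take a binary symbol T_d for each domino d. Consider the sentence ∀x∃yR(x,y) ∧ ∀zxy(γ(z,x,y)→θ), where θ says that:

- (z,x) carries exactly one domino;
- the dominoes on (z,x) and (z,y) match vertically;
- the dominoes on (x,z) and (y,z) match horizontally.

A model contains an infinite R-walk a₀,a₁,…, and the dominoes on the pairs (a_i,a_j) tile ℕ×ℕ. In a finite model the walk can be taken periodic, and then so is the tiling. Conversely, a tiling gives a model on the successor relation of ℕ, and a periodic tiling gives one on a cycle.

Both tiling problems are undecidable (Berger 1966; Gurevich and Koryakov 1972). For PGF, replace γ by R(x,y) and z by z₁. ∎

**Theorem 6.2.** *Sat(FGSO) and FSat(FGSO) are decidable in time bounded by a tower of exponentials of polynomial height. Neither is elementary.* ◀

*Proof.* The height k in Lemma 4.2 is linear in |φ|. Each power adds one exponential to the number of types of a given length, and Lemma 4.7 takes time elementary in that number. The automata-based procedure behind Theorem 2.2 obeys a bound of the same form.

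For the lower bound, q₁ is not contained in q₂ iff ∃x̄(q₁⁺∧q₂⁻) is satisfiable. For queries, a counterexample can always be taken finite. Containment of nested monadically defined queries is non-elementary (Bourhis, Krötzsch and Rudolph 2015), and these translate into our queries in elementary time. ∎

## 7 Conclusions and Future Work

Guarded logics tolerate existential second-order quantifiers at any depth, over finite structures as well as unrestricted ones. This gives a new decidable first-order fragment and recursive guards of every arity. The finite case needed only two properties: closed sets of tiles can be refuted by elimination, and the ambient space is Ramsey.

Our method gives no elementary bounds for sublogics such as RGF, and it does not handle counting. We also do not know whether finite entailment from guarded sentences is decidable for *every* homomorphism-closed query of guarded second-order logic. The argument of Section 4.5 applies whenever the structures avoiding the query are exactly those that map to a structure 𝔇 as described there.
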